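\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newcommand{\bx}{{\bf x}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\parskip 4pt

\title{Classifying the Poisson structures of difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all log-canonical Poisson structures preserved by an arbitrary scalar difference equation, together with their number and maximal rank. We then prove that a rational equation with very general coefficients, whose exponents satisfy an explicit condition, preserves no other rational Poisson structure. We also solve the inverse problem for log-canonical structures of every rank, and we apply the classification to the travelling-wave reductions of the AKP and BKP equations.
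\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian system $\dot{\bx}=\Omega(\bx)\nabla H(\bx)$ is built on a Poisson structure, that is, a skew-symmetric matrix $\Omega$ whose bracket $\{x_i,x_j\}=\Omega_{i,j}$ obeys the Jacobi identity. In discrete time one asks instead that a map $M$ preserve the structure:
\begin{equation}\label{eq:pres}
\Omega(M(\bx))=dM(\bx)\,\Omega(\bx)\,dM(\bx)^t .
\end{equation}
A map is usually given without such a structure, and one must be found before Liouville integrability can be discussed.

We consider difference equations of order $n\geq2$ and their maps,
\begin{equation}\label{eq:de}
x_n=F(x_0,\ldots,x_{n-1}),\qquad M(\bx)=(x_1,\ldots,x_{n-1},F(\bx)).
\end{equation}
A structure is \emph{log-canonical} if $\Omega_{i,j}=T_{i,j}x_ix_j$ for a constant skew-symmetric matrix $T$. Evripidou, Quispel and Roberts \cite{EQR} looked for such structures when
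\begin{equation}\label{eq:family}
F=\bx^{{\bf r}_1}\psi(\bx^{{\bf r}_2},\ldots,\bx^{{\bf r}_k}),
\qquad \bx^{\bf r}=x_0^{r_0}\cdots x_{n-1}^{r_{n-1}} .
\end{equation}
Their main result \cite[Theorem 4]{EQR} gives a non-zero solution $T$ when $n$ is even, $k=2$, $r_{1,0}=-1$, $r_{2,0}=0$, and the remaining entries of ${\bf r}_1$ and ${\bf r}_2$ form symmetric vectors. It does not decide whether these conditions are necessary, how many solutions there are, what their rank is, or whether other kinds of Poisson structure exist.

Other constructions of invariant structures use cluster algebras \cite{FH,HI,HKW,IN}, deformed mutations \cite{HK} or Lagrangians \cite{Gub,TKQ}. They apply to equations with a special form. The non-existence of invariant meromorphic two-forms was investigated for some birational maps of the plane in \cite{BBHM}.

In Section \ref{sec:log} we classify the log-canonical structures of \eqref{eq:de} for every $n$ and every $F$ [Theorem \ref{thm:class}]. In Section \ref{sec:rigid} we drop the log-canonical ansatz, and show that for very general rational $F$, under a condition on the exponents, the same list contains \emph{all} invariant rational Poisson structures [Theorem \ref{thm:rigid}]. The condition holds in every family \eqref{eq:family} with integer exponents and with $F$ depending on $x_0$, once the degree of $\psi$ exceeds a bound depending only on $n$ [Corollary \ref{cor:family}]. In Section \ref{sec:inv} we find all equations preserving a given $T$ of any rank [Theorem \ref{thm:inv}]. Section \ref{sec:ex} treats the KP maps.

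Three classical ideas are used. The companion matrices of two coprime symmetric polynomials preserve a symplectic form, unique up to scale. This is due to Beukers and Heckman \cite{BH}, the form is a Bezoutian \cite{JRV}, and this fact underlies item (2) of Theorem \ref{thm:class}. The polynomial description of Toeplitz kernels follows \cite{HR}. Section \ref{sec:rigid} adapts Poincar\'e's method of first-order obstructions \cite{Poi}. We prove what we need from these sources.

\begin{notation}
A vector $a=(a_0,\ldots,a_{n-1})$ is identified with the polynomial $a(s)=\sum a_js^j$. We write $\Pi_m$ for the polynomials of degree at most $m$. The product of two spaces of polynomials is the span of the products of their elements. The \emph{reversal} of $p\in\Pi_m$ is $\hat p=s^mp(1/s)$, and $p$ is \emph{symmetric} if $\hat p=p$ and \emph{skew-symmetric} if $\hat p=-p$. Reversal has trace $1$ on $\Pi_m$ for even $m$ and trace $0$ for odd $m$. A skew-symmetric polynomial vanishes at $1$. If $\hat p=-(-1)^mp$, then $p$ vanishes at $-1$.
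\end{notation}

\section{From the equation to its log-canonical structures}\label{sec:log}

Let $F$ be a non-vanishing $C^1$ (or holomorphic) function on an open set where all $x_j\ne0$. Put $\omega_{i,j}=\Omega_{i,j}/(x_ix_j)$. Then \eqref{eq:pres} becomes
\begin{equation}\label{eq:logpres}
\omega\circ M=J\omega J^t,
\end{equation}
where $J$ is the Jacobian matrix in logarithmic coordinates. It has ones on the superdiagonal, last row $(x_j\partial_jF/F)_j$, and zeros elsewhere. So it is the companion matrix of
$$
P_{\bx}(s)=s^n-\sum_{j=0}^{n-1}\frac{x_j\partial_jF}{F}(\bx)\,s^j .
$$

\begin{notation}
Let $V\subseteq\Pi_n$ be the span of all $P_\bx$ and $\hat P_\bx$. Let $G=\sum G_is^i$ be the monic greatest common divisor of $V$, and let $d=\deg G$. Since $\hat P_\bx(0)=1$ we have $G(0)\neq0$. Since $V$ is closed under reversal, $\hat G=G(0)G$ in $\Pi_d$, with $G(0)=\pm1$. Put
$$
\delta=\lfloor d/2\rfloor\ \text{ if }G(0)=1,\qquad
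\delta=\lfloor (d-1)/2\rfloor\ \text{ if }G(0)=-1 .
$$
\end{notation}

A skew-symmetric Toeplitz matrix $T_{i,j}=T_{j-i}$ determines a linear form $\varphi$ on $\Pi_{2n-2}$ by $\varphi(s^{n-1+j})=T_j$. The forms obtained in this way are exactly the \emph{odd} ones, those with $\varphi(\hat h)=-\varphi(h)$. Moreover
\begin{equation}\label{eq:form}
a^tTb=\varphi(\hat a\,b),\qquad a,b\in\Pi_{n-1}.
\end{equation}
We begin by restating the linear system of \cite[Lemma 2]{EQR} in these terms.

\begin{lemma}\label{lem:cond}
The map $M$ preserves the log-canonical structure $T$ if and only if $T$ is Toeplitz and $\varphi(V\Pi_{n-2})=0$.
\end{lemma}
\begin{proof}
The entries of $T=JTJ^t$ outside the last row and column say that $T$ is Toeplitz. For $1\le i\le n-1$, the entry $(i-1,n-1)$ says that $\varphi(s^{n-1-i}P_\bx)=0$. As $\varphi$ is odd, it annihilates $P_\bx\Pi_{n-2}$ exactly when it annihilates $\hat P_\bx\Pi_{n-2}$.
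\end{proof}

The space $V\Pi_{n-2}$ can be computed in all cases.

\begin{lemma}\label{lem:syl}\
\begin{enumerate}
\item If $d\ge1$, then $V\Pi_{n-2}=G\,\Pi_{2n-2-d}$.
\item If $d=0$, there are coprime $P,R\in V$ with $P$ monic of degree $n$ and $\deg R<n$. The sum $P\Pi_{n-2}+R\Pi_{n-2}$ is direct and is the kernel of the form on $\Pi_{2n-2}$ given by
$$
\varphi_0(h)=\text{the coefficient of $s^{n-1}$ in }(R^{-1}h\bmod P).
$$
The pairing $\varphi_0(ab)$ on $\Pi_{n-1}$ is non-degenerate.
\item If $d=0$ and $\dim V\geq3$, then $V\Pi_{n-2}=\Pi_{2n-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is clear when $d=n$. Suppose $m=n-d\geq1$, and choose $P\in V/G$ monic of degree $m$. For each root of $P$, the elements of $V/G$ vanishing there form a proper subspace. Hence some $R\in V/G$ is coprime to $P$, and after subtracting a multiple of $P$ we may assume $\deg R<m$.

If $d\ge1$, then $m-1\le n-2$. Any $h\in\Pi_{m+n-2}$ can be written as $Pu+Rv$ with $\deg v\le m-1$, and then $\deg u\le n-2$. This proves item (1).

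If $d=0$, the sum in item (2) is direct by coprimality, so it is a hyperplane. The form $\varphi_0$ vanishes on it, and $\varphi_0(Rs^{n-1})=1$. The pairing is non-degenerate, because a non-zero $a$ of degree $i$ has $\varphi_0(ab)\neq0$ for $b=Rs^{n-1-i}\bmod P$.

For item (3), suppose that $C\in V$ and $\varphi_0(C\Pi_{n-2})=0$. Subtracting a multiple of $P$, we may take $C\in\Pi_{n-1}$. The orthogonal complement of $\Pi_{n-2}$ in $\Pi_{n-1}$ is a line containing $R$, so $C$ is a multiple of $R$. Thus, if $\dim V\geq3$, the space $V\Pi_{n-2}$ strictly contains the hyperplane $\ker\varphi_0$.
\end{proof}

\begin{thm}\label{thm:class}
The log-canonical structures preserved by \eqref{eq:de} are as follows.
\begin{enumerate}
\item Let $d\geq1$. They are the matrices $(T_{j-i})$, where $(T_j)_{j\in\mathbb Z}$ satisfies
\begin{equation}\label{eq:rec}
T_{-j}=-T_j,\qquad \sum_{i=0}^dG_iT_{i+j}=0\qquad(j\in\mathbb Z).
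\end{equation}
They form a space of dimension $\delta$ with coordinates $T_1,\ldots,T_\delta$, and their maximal rank is $2\delta$. The monomials $\bx^{s^jG}$, $0\le j<n-d$, are Casimirs of all of them.
\item Let $d=0$, let $n$ be even, and let $V$ be two-dimensional and consist of symmetric polynomials. They are the multiples of the single non-degenerate structure $T_j=\varphi_0(s^{n-1+j})$.
\item In every other case only $T=0$ is preserved.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:cond} we must find the odd forms on $W=\Pi_{2n-2}/V\Pi_{n-2}$.

Let $d\ge1$. By Lemma \ref{lem:syl}, the forms on $W$ are the solutions of the recurrence in \eqref{eq:rec} on the window $|j|\le n-1$. These extend uniquely to $\mathbb Z$. The extension of an odd solution is odd, because $T_j\mapsto-T_{-j}$ takes solutions to solutions. The space $W$ has dimension $d$, and the trace of reversal on it is $1$ for odd $d$ and $1-G(0)$ for even $d$. The $(-1)$-eigenspace therefore has dimension $\delta$. By \eqref{eq:form} we have $G\Pi_{n-1-d}\subseteq\ker T$, which gives the Casimirs.

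Suppose $\delta\geq1$. Dividing $G$ by one of $1$, $s+1$, $s-1$, $s^2-1$ leaves a symmetric polynomial $\tilde G$ of degree $2\delta$. Its odd solutions also form a space of dimension $\delta$, so they are all the solutions of \eqref{eq:rec}. Hence $\tilde G\Pi_{n-1-2\delta}\subseteq\ker T$ and $\rank T\le2\delta$. A solution with $T_1=\cdots=T_\delta=0$ has $2\delta+1$ consecutive zeros and so vanishes. Thus $T_1,\ldots,T_\delta$ are coordinates. For the values $(0,\ldots,0,1)$, the leading $2\delta\times2\delta$ block of $T$ is $\left(\begin{smallmatrix}0&U\\-U^t&0\end{smallmatrix}\right)$ with $U$ unitriangular. So the rank $2\delta$ is attained.

Let $d=0$. If $\dim V\ge3$, then $W=0$. If $\dim V=2$, then $W$ is a line, and multiplication identifies $V\otimes\Pi_{n-2}$ with $V\Pi_{n-2}$, compatibly with reversal. Reversal therefore acts on $W$ as the scalar
$$
1-(\text{trace on }V)(\text{trace on }\Pi_{n-2}).
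$$
This equals $-1$ exactly when $n$ is even and reversal is the identity on $V$. In that case $\varphi_0$ is odd, and $T$ is non-degenerate by \eqref{eq:form} and Lemma \ref{lem:syl}.
\end{proof}

The proof uses only that $V$ is closed under reversal and contains a polynomial of degree $n$. For the equations of \cite[Theorem 4]{EQR} it gives the following.

\begin{cor}\label{cor:two}
Let $F=\bx^{{\bf r}_1}\psi(\bx^{{\bf r}_2})$ on $\mathbb R^n_{>0}$, with ${\bf r}_2\ne0$ and $z\psi'(z)/\psi(z)$ non-constant. Put $P=s^n-{\bf r}_1(s)$ and $R={\bf r}_2(s)$, both regarded in $\Pi_n$.
\begin{enumerate}
\item A non-degenerate log-canonical structure is preserved if and only if $n$ is even and $P,R$ are symmetric and coprime. It is then unique up to scale.
\item If $n$ is even and $P,R$ are symmetric but not coprime, then $d$ is even. The preserved structures form a space of dimension $d/2$, and their maximal rank is $d<n$.
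\item For any $n$, let $P,R$ be both symmetric or both skew-symmetric. Then the variables $w_j=\bx^{s^jG}$ satisfy an equation of even order $n-d$ which preserves a non-degenerate log-canonical structure, unique up to scale.
\end{enumerate}
\end{cor}
\begin{proof}
Here $V$ is spanned by $P,R,\hat P,\hat R$, and $d<n$. This gives item (1). In item (3), the polynomials $P/G$ and $R/G$ are coprime and have the same sign under reversal in $\Pi_{n-d}$. They cannot both vanish at $1$ or at $-1$, so they are symmetric and $n-d$ is even. The equation becomes ${\bf w}^{P/G}=\psi({\bf w}^{R/G})$, and item (1) applies to it. In item (2), the same argument shows that $G$ is symmetric of even degree.
\end{proof}

For cluster maps, the reduction in item (3) is the passage to the U-system \cite{FH,HI}. The special cases $G=s\pm1$ and $G=s^2-1$ appear in \cite{EQR}.

\section{From the equation to all its rational Poisson structures}\label{sec:rigid}

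We now let $\omega$ in \eqref{eq:logpres} be any skew-symmetric matrix of complex rational functions. The Jacobi identity will not be needed. Let
\begin{equation}\label{eq:rat}
F=\frac{\sum_{a\in\mathcal A}c_a\bx^a}{\sum_{b\in\mathcal B}c'_b\bx^b},
\end{equation}
where $\mathcal A,\mathcal B\subset\mathbb Z^n$ are finite non-empty sets, not both singletons. We call the coefficients \emph{very general} if they are algebraically independent over $\mathbb Q$. This excludes a countable union of hypersurfaces, so it holds for almost all real or complex coefficients.

For $a_*\in\mathcal A$ and $b_*\in\mathcal B$, put $m=a_*-b_*$ and
$$
P=s^n-m(s),\qquad \cE=\big((\mathcal A-a_*)\cup(\mathcal B-b_*)\big)\setminus\{0\}.
$$
Let $H$ be the monic greatest common divisor of $P$ and the elements of $\cE$. Then $\deg H<n$. Our hypothesis is that, for at least one choice of $a_*$ and $b_*$,
\begin{equation}\label{eq:H}
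P(0)\neq0\quad\text{and no root of $P/H$ is a root of unity.}\tag{H}
\end{equation}
We fix such a choice and treat $M$ as a perturbation of a monomial map.

\begin{notation}\label{not:pert}
Put $\kappa=c_{a_*}/c'_{b_*}$. Let $\varepsilon$ be one of the ratios $c_a/c_{a_*}$ with $a\neq a_*$ or $c'_b/c'_{b_*}$ with $b\neq b_*$. Then
$$
F=\kappa\,\bx^m\,\frac{1+\varepsilon\sum_{\rho\in\cE}\alpha_\rho\bx^\rho}{1+\varepsilon\sum_{\rho\in\cE}\beta_\rho\bx^\rho}.
$$
One of the $\alpha_\rho,\beta_\rho$ equals $1$. For very general coefficients, the other non-zero ones, together with $\kappa$ and $\varepsilon$, are algebraically independent. In particular the numbers $\gamma_\rho=\alpha_\rho-\beta_\rho$ are linearly independent over $\mathbb Q(\kappa)$. By completing a transcendence basis, choose an algebraically closed field $\kk\subset\mathbb C$ containing $\kappa,\alpha_\rho,\beta_\rho$, such that $\varepsilon$ is transcendental over $\kk$ and $\mathbb C$ is algebraic over $\kk(\varepsilon)$.

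Let $A$ be the companion matrix of $P$, with last row $m$. It is invertible, and $A^t$ acts on exponent vectors as multiplication by $s$ modulo $P$. Put $e=(0,\ldots,0,1)^t$ and $f=A^{-1}e$. Both are cyclic vectors for $A$. For vectors $u,w$ write
$$
\partial_w=\sum_jw_jx_j\partial_j,\qquad u\wedge w=uw^t-wu^t .
$$
The monomial map obtained at $\varepsilon=0$ acts on $\kk(\bx)$ and on matrices by
$$
\sigma(\bx^a)=\kappa^{a_{n-1}}\bx^{A^ta},\qquad \Phi\omega=A^{-1}\sigma(\omega)(A^t)^{-1}.
$$
\end{notation}

Checking on monomials gives $\sigma\partial_w=\partial_{A^{-1}w}\sigma$. Hence the expression $\mathcal L_{a,w}\omega=\bx^a(\partial_w\omega+w\wedge\omega a)$, which is the Lie derivative along $\bx^a\partial_w$, satisfies
\begin{equation}\label{eq:equiv}
\Phi(\mathcal L_{a,w}\omega)=\kappa^{a_{n-1}}\mathcal L_{A^ta,\,A^{-1}w}(\Phi\omega).
\end{equation}

Let $\pi$ be the spectral projection of $A$ belonging to those eigenvalues that are roots of unity, and let $\pi'=I-\pi$. Both are rational matrices. For $\rho\in\cE$ we have $(P/H)(A^t)\rho=0$, so \eqref{eq:H} gives
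\begin{equation}\label{eq:rho}
\pi^t\rho=0\qquad(\rho\in\cE).
\end{equation}
Put $\Lambda=\mathbb Z^n\cap\operatorname{im}\pi^t$ and $\Gamma=\mathbb Z^n/\Lambda$. Let $L$ be the field generated over $\kk$ by the $\bx^a$ with $a\in\Lambda$. Then $\cR=L[\bx^a:a\in\mathbb Z^n]$ is a Laurent polynomial ring over $L$, graded by the lattice $\Gamma$.

The matrix $A^t$ is bijective on $\Lambda$, so $\sigma L=L$. On $\Gamma$ it is injective and has no non-zero periodic element. Thus $\Gamma\setminus\{0\}$ splits into \emph{chains}. These are the classes of the equivalence relation generated by $a\sim A^ta$, and each is linearly ordered by the action of $A^t$.

\begin{lemma}\label{lem:sum}
Let $\omega$ be a matrix over $\kk(\bx)$ such that $\Phi\omega-\omega$ has entries in $\cR$. Then $\omega$ has entries in $\cR$. If $\Phi\omega-\omega$ has at most one non-zero homogeneous component along some chain, then neither $\omega$ nor $\Phi\omega-\omega$ has any along that chain. In particular, if $\Phi\omega=\omega$, then $\omega$ has entries in $L$.
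\end{lemma}
\begin{proof}
Let $q$ be the least common denominator of the entries of $\omega$ in the factorial ring $\cR$. The ring $\cR$ is free over $\sigma\cR$ with a finite basis of monomials $y_i$, and these also form a basis of $\kk(\bx)$ over $\sigma\kk(\bx)$. So if $\sum y_i\sigma(h_i)$, with $h_i\in\cR$, clears the denominators of $\sigma\omega$, then each $h_i$ clears those of $\omega$. It follows that $\sigma q$ is the least common denominator of $\Phi\omega$.

By hypothesis $\sigma q$ is then a unit multiple of $q$. If $S\subset\Gamma$ is the support of $q$, this means that $A^tS$ is a translate of $S$. Hence $A^t$ permutes the finite set $S-S$, which must be $\{0\}$. So $q$ is a unit.

Now suppose that $\omega$ has non-zero components along a chain, the first in degree $a$ and the last in degree $b$. Then $\Phi\omega-\omega$ has non-zero components in the two different degrees $a$ and $A^tb$. This proves the remaining claims.
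\end{proof}

\begin{lemma}\label{lem:aux}\
\begin{enumerate}
\item For $h\in\kk(\bx)$, the subspace $\{w\in\kk^n:\partial_wh=0\}$ is defined over $\mathbb Q$.
\item If $0\ne h\in L$ and $\sigma h=\lambda h$ with $\lambda$ algebraic over $\mathbb Q$, then $\lambda$ is a root of unity.
\end{enumerate}
\end{lemma}
\begin{proof}
For item (1), let $0\neq h=p/q$ with $p,q$ coprime Laurent polynomials. If $\partial_wh=0$, then $p$ divides $\partial_wp$. The quotient is a constant $c$, because the support of $\partial_wp$ lies in that of $p$. Then also $\partial_wq=cq$. Thus $\partial_wh=0$ if and only if $a^tw$ is the same for all exponents $a$ of $p$ and $q$. These are linear conditions with integer coefficients.

For item (2), choose $N\geq1$ such that $(A^t)^N$ is unipotent on $\Lambda$. It is unitriangular in a suitable basis, so it preserves a lexicographic order. Define the leading term of $h$ as the quotient of the leading terms of its numerator and denominator. Comparing leading terms in $\sigma^Nh=\lambda^Nh$ gives $\lambda^N=\kappa^\nu$ for some integer $\nu$. Since $\kappa$ is transcendental, $\nu=0$.
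\end{proof}

\begin{thm}\label{thm:rigid}
Let $F$ be of the form \eqref{eq:rat}, with very general coefficients, and assume \eqref{eq:H}. Then every skew-symmetric matrix $\Omega$ of rational functions satisfying \eqref{eq:pres} is log-canonical. Consequently the rational Poisson structures preserved by $M$ are exactly those of Theorem \ref{thm:class}.
\end{thm}
\begin{proof}
We have $J=A(I+f\eta^t)$, where $\eta$ is the logarithmic gradient of $F/\bx^m$. It is a linear combination of the elements of $\cE$, with functions as coefficients. Since $\eta^t\omega\eta=0$, equation \eqref{eq:logpres} reads
\begin{equation}\label{eq:main}
A^{-1}(\omega\circ M)(A^t)^{-1}=\omega-f\wedge\omega\eta .
\end{equation}
Let $\cT$ be the space of skew-symmetric matrices $T$ over $\kk$ such that $ATA^t=T$ and $f\wedge T\rho=0$ for all $\rho\in\cE$. Every element of $\cT$ solves \eqref{eq:main}.

\emph{Step 1: expansion in $\varepsilon$.} Let $\omega$ be a rational solution. Its coefficients lie in a finite extension of $\kk(\varepsilon)$. By Puiseux's theorem this extension embeds in $\kk((\theta))$, with $\varepsilon=\theta^q$ for some $q\geq1$. So $\omega=\sum_{i\ge i_0}\theta^i\omega_i$, where the $\omega_i$ are matrices over $\kk(\bx)$.

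We will show that all $\omega_i$ lie in $\cT$, which makes $\omega$ constant. Suppose not. Subtract the terms preceding the first one outside $\cT$, and divide by a power of $\theta$. We obtain a solution $\sum_{i\geq0}\theta^i\omega_i$ with $\omega_0\notin\cT$.

For $h\in\kk(\bx)$, Taylor's formula and the identity $\sigma\partial_e=\partial_f\sigma$ give
$$
h\circ M=\sigma h+\varepsilon\sum_\rho\gamma_\rho\bx^\rho\,\partial_f\sigma h+O(\varepsilon^2).
$$
Also $\eta=\varepsilon\sum_\rho\gamma_\rho\bx^\rho\rho+O(\varepsilon^2)$. The coefficients of $\theta^0$ and $\theta^q$ in \eqref{eq:main} are therefore
\begin{equation}\label{eq:orders}
\Phi\omega_0=\omega_0,\qquad
\Phi\omega_q-\omega_q=-\sum_{\rho\in\cE}\gamma_\rho\,\mathcal L_{\rho,f}\,\omega_0 .
\end{equation}
By Lemma \ref{lem:sum}, $\omega_0$ has entries in $L$. So $\mathcal L_{\rho,f}\,\omega_0$ is homogeneous, and its degree is the class of $\rho$ in $\Gamma$. By \eqref{eq:rho} these classes are non-zero and distinct.

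\emph{Step 2: the obstruction.} Fix a chain that meets $\cE$. Let $\rho_1,\ldots,\rho_l$ be the elements of $\cE$ on it, and let $\rho$ be the last of them. Then $(A^t)^{j_i}\rho_i\equiv\rho$ modulo $\Lambda$ for distinct integers $j_i\geq0$. By \eqref{eq:rho} these congruences are equalities.

Put $\xi_i=\gamma_{\rho_i}\mathcal L_{\rho_i,f}\,\omega_0$, and replace $\omega_q$ by $\omega_q-\sum_i\sum_{0\leq j<j_i}\Phi^j\xi_i$. In \eqref{eq:orders} this replaces each $\xi_i$ by $\Phi^{j_i}\xi_i$. By \eqref{eq:equiv},
$$
\sum_i\Phi^{j_i}\xi_i=\mathcal L_{\rho,v}\,\omega_0,\qquad
v=\sum_{i=1}^l\gamma_{\rho_i}\kappa^{\nu_i}A^{-j_i}f,
$$
for certain integers $\nu_i$. Only this one homogeneous component remains along the chain, so Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:obs}
\partial_v\omega_0+v\wedge\omega_0\rho=0 .
\end{equation}
The numbers $\gamma_{\rho_i}\kappa^{\nu_i}$ are linearly independent over $\mathbb Q$, and $f$ is cyclic. This has the following consequence.
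\begin{itemize}
\item[$(*)$] A subspace defined over $\mathbb Q$ that contains $v$ contains every $A^{-j_i}f$. If it is also $A$-invariant, it is the whole space.
\end{itemize}
We claim that $\omega_0$ is constant and that $f\wedge\omega_0\rho_i=0$ for all $i$. Applied to every chain meeting $\cE$, this gives $\omega_0\in\cT$, the desired contradiction.

Once $\omega_0$ is known to be constant, \eqref{eq:orders} gives $\omega_0A^t=A^{-1}\omega_0$. In that case $\omega_0\rho=0$ implies $\omega_0\rho_i=0$ for all $i$.

\emph{Step 3: the case $\pi\ne0$.} The matrix $\omega'=\pi\omega_0\pi'^t$ satisfies $\sigma\omega'=A\omega'A^t$. Its entries therefore span a finite-dimensional $\sigma$-invariant subspace of $L$. Each eigenvalue of $\sigma$ on this subspace is the product of a root of unity and a root of $P$ that is not a root of unity. By Lemma \ref{lem:aux}(2) the subspace has no eigenvector, so $\omega'=0$. By \eqref{eq:rho} it follows that $\pi\omega_0\rho=0$.

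Multiplying \eqref{eq:obs} by $\pi$ on the left and $\pi'^t$ on the right now gives $(\pi v)(\omega_0\rho)^t=0$. By $(*)$ applied to $\ker\pi$, we have $\pi v\neq0$. Hence $\omega_0\rho=0$, and \eqref{eq:obs} becomes $\partial_v\omega_0=0$.

The space $\{w:\partial_w\omega_0=0\}$ is defined over $\mathbb Q$ by Lemma \ref{lem:aux}(1). It is $A$-invariant because $\Phi\omega_0=\omega_0$. By $(*)$ it is the whole space. So $\omega_0$ is constant, and the claim follows.

\emph{Step 4: the case $\pi=0$.} Now $L=\kk$, so $\omega_0$ is constant and $v\wedge\omega_0\rho=0$. The claim follows if $\omega_0\rho=0$. It also follows if $l=1$, since $v$ is then a non-zero multiple of $f$.

Suppose that $\omega_0\rho\ne0$ and $l\geq2$. Then $v$ is a multiple of $\omega_0\rho$, so it lies in the space
$$
\{T\rho:\ T=-T^t,\ ATA^t=T\},
$$
which is defined over $\mathbb Q$. By $(*)$ there are two such matrices $X,Y$ with $X\rho=A^{-j_1}f$ and $Y\rho=A^{-j_2}f$. Since $XA^t=A^{-1}X$ and $f$ is cyclic, $X$ is invertible and $\rho$ is cyclic for $A^t$.

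Put $j=j_1-j_2\neq0$. The matrices $Y$ and $A^jX$ agree on $\rho$, and both satisfy $ZA^t=A^{-1}Z$. Hence they are equal. Transposing gives $Y=X(A^t)^j=A^{-j}X$. So $A^{2j}=I$, which contradicts $\pi=0$.
\end{proof}

\begin{cor}\label{cor:family}
Let $k\geq2$ and ${\bf r}_1,\ldots,{\bf r}_k\in\mathbb Z^n$, with ${\bf r}_2,\ldots,{\bf r}_k$ linearly independent and $r_{\ell,0}\ne0$ for at least one $\ell\geq1$. Let $\psi$ be a quotient of two polynomials, each containing all monomials up to its total degree, with very general coefficients. Suppose that the larger degree $D$ exceeds the number of cyclotomic polynomials of degree at most $n$. Then every rational Poisson structure preserved by the equation \eqref{eq:de}, \eqref{eq:family} is log-canonical.
\end{cor}
\begin{proof}
We may choose $a_*,b_*$ so that
$$
P=s^n-{\bf r}_1(s)\mp\sum_{\ell\geq2}\mu_\ell\,{\bf r}_\ell(s),
$$
where $\mu$ is any vector of non-negative integers with sum at most $D$. The sign is fixed by whether the numerator or the denominator has degree $D$. The set $\cE$ spans the same space as ${\bf r}_2,\ldots,{\bf r}_k$. So $H=\gcd(s^n-{\bf r}_1,{\bf r}_2,\ldots,{\bf r}_k)$ is independent of $\mu$, and $H(0)\ne0$.

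For each $\zeta\in\mathbb C$, the value $(P/H)(\zeta)$ is an affine function of $\mu$ that is not identically zero. Multiply these functions over $\zeta=0$ and over one root of each cyclotomic polynomial of degree at most $n$. The product is a non-zero polynomial in $\mu$ of degree at most $D$. Such a polynomial cannot vanish at all the admissible $\mu$, so \eqref{eq:H} holds for one of them.
\end{proof}

For a particular family a much smaller degree may suffice.

\begin{example}
Consider $x_0x_n=\psi(x_1x_{n-1})$ with $n\geq3$, which is the sine-Gordon map when $\psi$ is a M\"obius function. Let $\psi$ be very general, with numerator of degree at least $3$. Put $R=s+s^{n-1}$ and choose $P=s^n+1-3R$.

If $P(\zeta)=0$ for a root of unity $\zeta$, then all conjugates of the algebraic integer $R(\zeta)$ have modulus at most $2/3$. So $R(\zeta)=\zeta^n+1=0$, which forces $\zeta=-1$ with $n$ odd. In that case $H=s+1$, and the root is simple because $P'(-1)=4n-6$. Thus \eqref{eq:H} holds.

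Here $G=1$ for even $n$ and $G=s+1$ for odd $n$. For even $n$, the bracket with first row $(0,1,0,1,\ldots,0,1)$ found in \cite{EQR} is therefore the only invariant rational Poisson structure, up to scale. For odd $n$ there is no non-zero invariant rational Poisson structure.
\end{example}

\begin{rem}
Hypothesis \eqref{eq:H} cannot be omitted. For the Lyness equation $x_0x_2=c_0+c_1x_1$, the two choices of $P$ are $s^2+1$ and $s^2-s+1$. This equation has a non-constant rational integral $K$ (see \cite{HK}), so it also preserves $\{x_0,x_1\}=Kx_0x_1$. We do not claim that \eqref{eq:H} is necessary, and Theorem \ref{thm:rigid} says nothing about special values of the coefficients.
\end{rem}

\section{From the Poisson structure to its equations}\label{sec:inv}

By Lemma \ref{lem:cond}, only Toeplitz matrices can be preserved. Let $T\ne0$ be a skew-symmetric Toeplitz matrix, and let $T^*$ be obtained by deleting its last row and column. We look for positive $C^1$ functions $F$ on $\mathbb R^n_{>0}$. The non-degenerate case, and the case of odd $n$ with $T^*$ non-degenerate, were solved in \cite[Theorems 8 and 9]{EQR}. The next theorem covers all ranks.

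\begin{thm}\label{thm:inv}
Some equation \eqref{eq:de} preserves $T$ if and only if $T$ is non-degenerate or $\rank T^*=\rank T$.
\begin{enumerate}
\item If $T$ is non-degenerate, there are coprime symmetric polynomials $s^n-{\bf r}_1(s)$ and ${\bf r}_2(s)$ in $\Pi_n$ such that the solutions are exactly $F=\bx^{{\bf r}_1}\psi(\bx^{{\bf r}_2})$.
\item If $\rank T^*=\rank T=d$, then $\ker T=G\,\Pi_{n-1-d}$ for a monic polynomial $G$ of degree $d$. The equations preserving $T$ are exactly
$$
w_{n-d}=\psi(w_0,\ldots,w_{n-d-1}),\qquad w_j=\prod_{i=0}^dx_{i+j}^{G_i}.
$$
\end{enumerate}
In both cases $\psi$ is an arbitrary positive $C^1$ function.
\end{thm}
\begin{proof}
The space $K=\{p\in\Pi_n:\varphi(p\,\Pi_{n-2})=0\}$ is closed under reversal and has dimension at least $2$. By Lemma \ref{lem:cond}, the equation preserves $T$ if and only if $P_\bx\in K$ for all $\bx$. Monomials $F$ realize every monic polynomial of degree $n$ as $P_\bx$. So an equation exists exactly when $K$ contains a polynomial of degree $n$.

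If $T$ is non-degenerate, we can solve $(Tr)_i=T_{n-i}$ for $1\le i\le n-1$, and then $s^n-r(s)\in K$. If $\rank T^*=\rank T$, the last column of $T$ is a combination of the others. So $\ker T$ contains a polynomial $g$ of degree $n-1$, and $sg\in K$ by \eqref{eq:form}.

Conversely, suppose that $K$ contains a polynomial of degree $n$. We apply Lemma \ref{lem:syl} and Theorem \ref{thm:class} with $K$ in place of $V$. If $d=0$, then, since $T\neq0$, the space $K$ is spanned by two coprime symmetric polynomials and $T$ is non-degenerate.

If $d\ge1$, then $\varphi(G\Pi_{2n-2-d})=0$. So $K=G\Pi_{n-d}$, and $d<n$ because $\dim K\geq2$. By \eqref{eq:form} we have $G\Pi_{n-1-d}\subseteq\ker T\subseteq K$. Hence $\ker T=G\Pi_{n-1-d}$ and $\rank T=d$. The kernel contains a polynomial of degree $n-1$, so the last column and the last row of $T$ depend on the others. Therefore $\rank T^*=d$.

Finally, fix a monic $s^n-r(s)\in K$. The condition $P_\bx\in K$ says that the gradient of $\log(F/\bx^r)$, in the coordinates $\log x_j\in\mathbb R$, lies in $K\cap\Pi_{n-1}$. Equivalently, $F/\bx^r$ is a function of the monomials given by a basis of $K\cap\Pi_{n-1}$. This gives item (1), and with $s^n-r=s^{n-d}G$ it gives item (2).
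\end{proof}

\section{Poisson structures for the KP maps}\label{sec:ex}

Let $0<z_1<z_2<z_3$ be integers with $\gcd(z_1,z_2,z_3)=1$. After a shift of the index, the $(z_1,z_2,z_3)$-reductions of the AKP and BKP equations considered in \cite{EQR} take the form
$$
\tau_0\tau_N=\sum_ic_i\,\tau_{a_i}\tau_{N-a_i},\qquad c_i\neq0 .
$$
For AKP, $N=z_2+z_3-z_1$ and $(a_1,a_2)=(z_2-z_1,\,z_3-z_1)$. For BKP, $N=z_1+z_2+z_3$ and $a_i=z_i$ for $i=1,2,3$. In the variables $x_j=\tau_j\tau_{j+2}/\tau_{j+1}^2$ we obtain an equation of order $n=N-2$, with
$$
F=\sum_ic_i\,\bx^{s^n-P_i},\qquad P_i=\frac{(s^{a_i}-1)(s^{N-a_i}-1)}{(s-1)^2}.
$$
The $P_i$ are symmetric. They are linearly independent, since the pairs $\{a_i,N-a_i\}$ are distinct. We have $FP_\bx=\sum_ic_i\bx^{s^n-P_i}P_i$, and distinct monomials are linearly independent functions, so the $P_i$ form a basis of $V$. As $P_i(1)\ne0$, the polynomial $G$ is symmetric and $\delta=\lfloor d/2\rfloor$. Put
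$$
g_0=\gcd(z_2-z_1,z_3-z_1),\quad g_1=\gcd(z_2,z_3),\quad g_2=\gcd(z_1,z_3),\quad g_3=\gcd(z_1,z_2).
$$

\begin{prop}\label{prop:kp}\
\begin{enumerate}
\item For the AKP reduction, $d=g_0+g_1+g_2+g_3-4$. If $d=0$, the preserved log-canonical structure is non-degenerate and unique up to scale. Otherwise the preserved structures are degenerate and form a space of dimension $\lfloor d/2\rfloor$.
\item For the BKP reduction, $d=g_1+g_2+g_3-3+\chi$, where $\chi=1$ if all $z_i$ are odd and $\chi=0$ otherwise. The preserved log-canonical structures form a space of dimension $\lfloor d/2\rfloor$. This space is non-zero if and only if two of the $z_i$ have a common divisor greater than $2$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\zeta\ne1$ put $u_i=\zeta^{z_i}$. The $u_i$ are not all equal to $1$.

For AKP, $\zeta$ is a root of $P_1$ when $u_1=u_2$ or $u_3=1$, and a root of $P_2$ when $u_1=u_3$ or $u_2=1$. So it is a common root when all three $u_i$ are equal, or when two of them equal $1$. These four cases exclude one another and contribute $g_i-1$ roots each, for $i=0,1,2,3$. A double root of $P_1$ has $u_1=u_2$ and $u_3=1$, and so is not a root of $P_2$. This gives $d$. If $d=0$, then $n$ is even, since otherwise $-1$ would be a common root. Now apply Theorem \ref{thm:class}, noting that $d<n$.

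For BKP, put $u=u_1u_2u_3$. Then $\zeta$ is a common root when every $u_i$ lies in $\{1,u\}$. This forces $u\ne1$, so $\zeta$ is a simple root of each $P_i$. If exactly $j$ of the $u_i$ equal $u$, then $u^j=u$. So either $j=1$, or $j=3$ and $u=-1$. The first case contributes $\sum_{i\geq1}(g_i-1)$ roots. The second occurs exactly when $\zeta=-1$ and all $z_i$ are odd. This gives $d$.

Since $\dim V=3$, item (2) of Theorem \ref{thm:class} does not occur. If one of $g_1,g_2,g_3$ is at least $3$, then $d\ge2$. Otherwise $-1$ is the only possible common root, and $d\le1$.
\end{proof}

For AKP, the non-degenerate structure in the case $d=0$ is that of the U-system \cite{HKW}. For BKP, \cite[Proposition 12]{EQR} excludes only non-degenerate structures, and degenerate ones do occur.

\begin{example}
The $(1,3,6)$-reduction of BKP has order $8$ and $G=s^2+s+1$. Up to scale it preserves exactly one log-canonical structure. This has rank $2$ and is given by $(T_1,\ldots,T_7)=(1,-1,0,1,-1,0,1)$.
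\end{example}

All roots of the $P_i$ are roots of unity, so \eqref{eq:H} fails for the KP maps. Proposition \ref{prop:kp} therefore concerns only their log-canonical structures.

\end{document}
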